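# Stiefel–Whitney classes of representations of simple Lie groups are determined by involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact simple Lie group of any isogeny type. We prove that the total Stiefel–Whitney class of a real representation, in $H^*(BG;\mathbb F_2)$ itself, is determined by its character at the elements of order at most two. This holds even when the cohomology is not detected on elementary abelian subgroups. It yields a product formula with exponents explicit in the highest weight. We prove analogues for all compact connected groups, for Chern classes modulo odd primes, and for finite groups of Lie type in odd characteristic.

## 1. Introduction

Let $G$ be a compact connected Lie group with maximal torus $T$ of rank $\ell$, character lattice $X$, roots $\Phi$, root lattice $Q$ and Weyl group $W$. Real representations of $G$ correspond to orthogonal representations of its complexification. Each has a total Stiefel–Whitney class $w(V)\in H^*(BG;\mathbb F_2)$, and $V$ lifts to the spin group exactly when $w_2(V)=0$.

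### Previous results

Joshi and Spallone [JS1] computed $w_2$ from the highest weight and proved that spinoriality is periodic. In [JS2] they computed the *restrictions to $T$* of the higher Stiefel–Whitney and Chern classes. This gives the classes themselves when restriction to $T$ is injective, as for $U(n)$, $SU(n)$ and $Sp(n)$. For finite groups of Lie type, character formulas for $w(V)$ have been found one family at a time, for $GL_n(q)$ [GJ] and for certain special linear groups and the symplectic groups [MS1, MS2].

These results use subgroups that detect the cohomology. In general, elementary abelian subgroups detect only up to nilpotents [Q], and nonzero nilpotents do occur. They occur at $p=2$ for $\mathrm{Spin}(11)$ and $E_7$ [KY]. They occur at odd $p$ for $PU(p^2)$, by Fan's counterexample to a conjecture of Adams [F].

### New results

Call $G$ *simple* if its Lie algebra is simple.

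**Theorem A.** *Let $G$ be simple and let $V,V'$ be real representations. The following are equivalent:*

1. *$w(V)=w(V')$ in $H^*(BG;\mathbb F_2)$;*
2. *$w(V)$ and $w(V')$ have the same restriction to $T$;*
3. *every involution of $G$ has $(-1)$-eigenspaces of equal dimension on $V$ and $V'$.*

Let $\Omega$ be a $W$-orbit in $X/2X$, also viewed as a subset of $X$. Choose a virtual real representation $b_\Omega$ with all weights in $\Omega$ and with least positive dimension $d_\Omega$. Put $u_\Omega=w(b_\Omega)$, and write $T[p]=\{t\in T:t^p=1\}$.

**Theorem B.** *For $G$ simple and every real representation $V$,*
$$
w(V)=\prod_{\Omega\ne0}u_\Omega^{\,e_\Omega(V)},\qquad
e_\Omega(V)=\frac1{2^\ell d_\Omega}\sum_{c\in\Omega}\ \sum_{t\in T[2]}c(t)\chi_V(t)\in\mathbb Z. \tag{1}
$$
*These $u_\Omega$ are multiplicatively independent. For the irreducible orthogonal representations $V_\lambda$, the exponents are explicit polynomials in $\lambda$ on each coset of $2X$. For each $k$ there is an $N$ such that $w_k(V_\lambda)$ depends only on $\lambda$ modulo $2^NX$.*

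For example, let $k_A,k_B$ be the dimensions of the $(-1)$-eigenspaces on $V$ of the involutions of $E_8$ with centralizers of types $E_7A_1$ and $D_8$. Then
$$
w(V)=w(\mathbf{248})^{(121k_B-120k_A)/2048}\;w(\mathbf{3875})^{(8k_A-7k_B)/2048}. \tag{2}
$$

**Theorem C.** *Let $G$ be any compact connected Lie group. If the characters of two real representations agree at every $g$ with $g^2$ central, their total Stiefel–Whitney classes are equal. Agreement at every $g$ with $g^2=1$ does not suffice for $(Sp(2)\times SO(4))/\{\pm1\}$.*

**Theorem D.** *Let $G$ be any compact connected Lie group and $p$ a prime. Suppose that $p$ is odd or $G$ is simply laced. If the characters of two complex representations agree at every $g$ with $g^p=1$, their total Chern classes in $H^*(BG;\mathbb F_p)$ are equal.*

**Theorem E.** *Let $q$ be odd and let $\mathbf G$ be an absolutely simple, simply connected group over $\mathbb F_q$, not of type ${}^2D_{2m}$. The total Stiefel–Whitney class of a real representation of $\mathbf G(\mathbb F_q)$ is determined by its character at the elements with $g^2=1$.*

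We neither use nor obtain a presentation of $H^*(BG)$ in general. Formula (1) expresses every $w(V)$ through a fixed finite set of classes.

The main new tool is Proposition 3.2. For representations of a central extension by $\mathbb Z/p$ with a fixed central character, it shows that the mod $p$ characteristic classes of the Adams operation $\psi^pV$ depend only on $\dim V$ (and, in the real case, on the type of $V$). We then write virtual characters vanishing on $T[p]$ as transfers of differences $\psi^pV-\psi^pV'$. This use of transfer is modelled on Becker and Gottlieb [BG].

## 2. The kernel of the total class

For a compact Lie group $\Gamma$, let $\mathbf c$ be the total Chern class modulo $p$, and put
$$
\mathcal K(\Gamma)=\{x\in RO(\Gamma):\dim x=0,\ w(x)=1\},
$$
$$
\mathcal K_p(\Gamma)=\{x\in R(\Gamma):\dim x=0,\ \mathbf c(x)=1\}.
$$
Total classes of virtual representations lie in $\prod_iH^i$. Let $r:R(\Gamma)\to RO(\Gamma)$ be restriction of scalars. We use four elementary facts.

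- **(K1)** These are subgroups, stable under pullback, and $r(\mathcal K_2)\subset\mathcal K$.
- **(K2)** If an odd multiple of $x$ lies in $\mathcal K$, so does $x$. To see this, consider the first nonzero $w_i(x)$ with $i>0$.
- **(K3)** $\mathcal K$ is an ideal, because $w(V\otimes Y)$ is determined by the dimensions and total classes of $V$ and $Y$.
- **(K4)** If $H^*(B\Gamma;\mathbb F_2)$ is detected on elementary abelian $2$-subgroups, then $\mathcal K(\Gamma)$ contains every $x$ whose character vanishes on $\{g:g^2=1\}$. This applies to $SU(n)$, $Sp(n)$ and $SO(n)$.

Let $T\subset H\subset G$, with $H$ closed but possibly disconnected, and put $W_H=N_H(T)/T$. Equivariant transfer gives maps $\mathrm{Tr}_H^G:R(H)\to R(G)$ and $RO(H)\to RO(G)$. They commute with complexification, and under the Borel construction they become the Becker–Gottlieb transfer of $BH\to BG$. The complex transfer is Segal's induction [S, N, H]. Segal's character formula gives
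$$
(\mathrm{Tr}_H^Gy)|_T=\sum_{\sigma\in W/W_H}\sigma(y|_T). \tag{3}
$$

**Lemma 2.1.** *Transfer maps $\mathcal K(H)$ into $\mathcal K(G)$, and $\mathcal K_p(H)$ into $\mathcal K_p(G)$.*

*Proof.* An element $y$ of dimension zero lies in $\mathcal K(H)$ exactly when its classifying map $f:BH\to BO$ is zero on reduced mod $2$ homology. The transfer is a stable map. So on each finite skeleton, $\mathrm{Tr}\,y$ is classified by a composite
$$
BG\longrightarrow\Omega^\infty\Sigma^\infty BH\xrightarrow{\ \hat f\ }BO,
$$
where $\hat f$ is the infinite loop map extending $f$.

Since $BH$ is connected, the reduced homology of the middle space is generated by that of $BH$ under Pontryagin products, Dyer–Lashof operations and Bocksteins [CLM, Part I, §4]. The map $\hat f$ preserves these operations, so it is zero on reduced homology. The same argument applies to $BU$ modulo $p$. ∎

## 3. Adams operations on projective representations

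The next argument is in the tradition of Duflot and Broto–Henn [BH]. Let $C_p$ be the group of $p$th roots of unity. Cohomology has coefficients in $\mathbb F_p$.

**Lemma 3.1.** *Let $C_p$ be central in a compact Lie group $\Gamma$, and let $m:\Gamma\times C_p\to\Gamma$ be multiplication. Let $E\ne0$ be a representation, real if $p=2$ and complex otherwise, on which $C_p$ acts by a faithful scalar character. Then the Euler class $e(E)$ is not a zero divisor. Moreover, a multiple $a$ of $e(E)$ satisfying $m^*a=a\otimes1$ is zero.*

*Proof.* The map $m^*$ is split injective. The class $m^*e(E)$ is a polynomial of positive degree in the polynomial generator $t$ of $H^*(BC_p)$, with leading coefficient in $\mathbb F_p^\times$. Hence $m^*(e(E)b)$ has positive degree in $t$ whenever $b\ne0$. ∎

Let $\tilde\Gamma\to\Gamma$ be a central extension by $C_p$. Call a representation $V$ of $\tilde\Gamma$ *genuine* if $C_p$ acts by its tautological character. Then $\psi^pV$ is an integer combination of Schur functors of degree $p$, so it descends to $\Gamma$. For example, $\psi^2V=S^2V-\Lambda^2V$.

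**Proposition 3.2.** *Let $V,V'$ be genuine of equal dimension, and put $x=\psi^pV-\psi^pV'$.*

**(a)** *If $V,V'$ are complex, then $x\in\mathcal K_p(\Gamma)$.*

**(b)** *If $p=2$ and $V,V'$ both have real structures or both have quaternionic structures, then $x$ is real and lies in $\mathcal K(\Gamma)$.*

**(c)** *Suppose $p=2$ and $V,V'$ are semilinear: the elements over a given index-two subgroup of $\Gamma$ act unitarily, and the others act antiunitarily. Regard their complex symmetric and exterior squares as real representations by restricting scalars. Then $x\in\mathcal K(\Gamma)$.*

Taking the split extension shows that this also applies to ordinary representations of $\Gamma$.

*Proof.* By naturality it suffices to treat the universal element $x_n$, formed from the two standard representations, on
$$
\Gamma_n=(U_n\times U_n)/C_p .
$$
Here $U_n$ is $O(n)$, $U(n)$ or $Sp(n)$, the isometry group of $\mathbb D^n$ for $\mathbb D=\mathbb R,\mathbb C$ or $\mathbb H$. In case (c), we adjoin simultaneous complex conjugation to this group and to the stabilizers below.

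We induct on $n$, starting from $x_0=0$. Let $a$ be a component of positive degree of the total class of $x_n$.

The group $\Gamma_n$ acts on $E=\mathrm{Hom}_{\mathbb D}(V,V')$. Let $E_k$ be the locus of maps with $k$-dimensional kernel. It is a closed submanifold of the open set $E_{\le k}=E_0\cup\dots\cup E_k$. By polar decomposition, $E_k$ equivariantly deformation retracts onto the orbit of a partial isometry. The stabilizer of that point is
$$
S_k=(U_{n-k}\times U_k\times U_k)/C_p .
$$
Over $S_k$ we have $V=A\oplus B$ and $V'=A\oplus B'$, with $\dim B=\dim B'=k$. The normal representation to $E_k$ is $\mathrm{Hom}_{\mathbb D}(B,B')$.

Since $\psi^p$ is additive, $x_n|_{S_k}$ is a pullback of $x_k$. Thus, for $k<n$, the class $a$ vanishes in $H^*_{\Gamma_n}(E_k)=H^*(BS_k)$. For $k>0$, the normal Euler class is not a zero divisor, by Lemma 3.1 applied to the scalars $C_p$ in the last factor.

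It follows successively that $a$ vanishes on $E_{\le k}$ for $k=0,\dots,n-1$. Indeed, if it vanishes on $E_{\le k-1}$, then on $E_{\le k}$ it is the Gysin image of a class $b$ on $E_k$. Its restriction to $E_k$ is $b$ times the normal Euler class. That restriction is zero, so $b=0$.

Thus $a$ vanishes on $E\setminus\{0\}$, and is therefore a multiple of $e(E)$. The central subgroup $\{(1,\zeta):\zeta\in C_p\}$ acts faithfully by scalars on $E$. It acts trivially on the Schur functors making up $x_n$, so $m^*a=a\otimes1$. Lemma 3.1 gives $a=0$. ∎

## 4. Proof of Theorem D

Identify $R(G)$ with $\mathbb Z[X]^W$, and let $m_\mu=\sum_{\nu\in W\mu}e^\nu$. For a coset $c=\mu+pX$, put
$$
\Phi_c=\{\alpha\in\Phi:\langle\mu,\alpha^\vee\rangle\equiv0\bmod p\},\qquad W_c=W(\Phi_c).
$$
The group $W_c$ preserves $c$. It also contains the stabilizer in $W$ of each $\mu\in c$, since that stabilizer is generated by reflections.

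Suppose that $\Phi_c$ is closed in $\Phi$. It is then the root system of a connected subgroup $H\supset T$. If $c\ne0$, the lattice $X+\mathbb Z\mu/p$ pairs integrally with the coroots of $H$, so it defines a connected $p$-fold cover $\tilde H$. Identify the kernel with $C_p$ using $\mu/p$. The genuine representations are then those with weights in $c/p$. If $c=0$, take $\tilde H=H=G$ and use ordinary representations.

For $\mu\in c$, let $M_\mu\in R(\tilde H)$ be the $W_c$-orbit sum of $\mu/p$. By (3) and the remark on stabilizers,
$$
\mathrm{Tr}_H^G(\psi^pM_\mu)=m_\mu,\qquad \dim m_\mu=[W:W_c]\dim M_\mu. \tag{4}
$$
Proposition 3.2(a) and Lemma 2.1 now give the following.

**Lemma 4.1.** *If $\Phi_c$ is closed, every integer combination of the $m_\mu$, $\mu\in c$, of dimension zero lies in $\mathcal K_p(G)$.*

A virtual character $x$ vanishes on $T[p]$ exactly when its coefficients sum to zero on each coset of $pX$. It is then a sum of zero-dimensional combinations of the $m_\mu$, one for each $W$-orbit of cosets. So Theorem D follows whenever every $\Phi_c$ is closed.

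Give the short roots of each simple factor squared length $1$. If $\alpha,\beta,\alpha+\beta$ are roots, then
$$
|\alpha+\beta|^2(\alpha+\beta)^\vee=|\alpha|^2\alpha^\vee+|\beta|^2\beta^\vee .
$$
Hence $\Phi_c$ is closed unless $p$ divides a squared root length.

Under our hypotheses, this leaves only factors $G_2$ at $p=3$. These are direct factors, and we replace each by its subgroup $SU(3)$. Since $\chi(G_2/SU(3))=2$, restriction is injective in mod $3$ cohomology [BG]. ∎

## 5. Real orbit sums

From now on $p=2$, and we regard $RO(G)$ as a subring of $R(G)$. Thus $r(y)=y+\bar y$.

Put $\varepsilon(\mu)=(-1)^{\langle\mu,2\rho^\vee\rangle}$, a character of $X/Q$. Call $\mu$ *self-dual* if $-\mu\in W\mu$, and *orthogonal* if in addition $\varepsilon(\mu)=1$. The irreducible representation with self-dual extremal weight $\mu$ is real if $\varepsilon(\mu)=1$ and quaternionic otherwise.

Consequently, a self-conjugate virtual character is real exactly when its part supported on $\varepsilon=-1$ has the form $y+\bar y$. It is quaternionic exactly when its part supported on $\varepsilon=1$ has that form. In particular, $RO(G)$ has a basis consisting of the distinct $m_\mu$ with $\mu$ orthogonal and the distinct $r(m_\eta)$ with $\eta$ not orthogonal.

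Suppose $n\in N_G(T)$ represents $\sigma\in W$, where $\sigma^2=1$ and $\sigma\mu=-\mu$. Then
$$
\varepsilon(\mu)=\mu(n^2). \tag{5}
$$
Indeed, let $v$ be an extremal vector of weight $\mu$ and $B$ the invariant form. Then $0\ne B(v,nv)=B(nv,n^2v)=\mu(n^2)\varepsilon(\mu)B(v,nv)$.

Fix $c\in X/2X$ and a positive system $\Phi_c^+$. For a self-dual, $\Phi_c^+$-dominant $\mu\in c$, there is a unique $\sigma_\mu\in W$ with
$$
\sigma_\mu\mu=-\mu,\qquad \sigma_\mu\Phi_c^+=-\Phi_c^+ .
$$
For existence, take any element negating $\mu$ and multiply it on the left by an element of $W_c$ so that it reverses $\Phi_c^+$. The image of $\mu$ is then antidominant and $W_c$-conjugate to $-\mu$, so it equals $-\mu$. An element fixing both $\mu$ and $\Phi_c^+$ lies in $W_c$ and is therefore trivial. This gives uniqueness, and also $\sigma_\mu^2=1$.

For other self-dual $\mu\in c$, define $\sigma_\mu$ using the dominant $W_c$-conjugate. Note that $W_c\mu\subset\mu+2Q$.

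Call a set $S\subset c$ of orthogonal weights *compatible* if
$$
\sigma_\mu=\sigma_\nu\quad\text{and}\quad\varepsilon\big((\mu-\nu)/2\big)=1\qquad\text{for all }\mu,\nu\in S.
$$

**Lemma 5.1.** *The orthogonal weights in a single coset of $2Q$ form a compatible set.*

*Proof.* The condition on $\varepsilon$ is clear. If $\mu\equiv\nu\bmod2Q$, then $\sigma_\mu\sigma_\nu$ fixes $\mu/2$ modulo $Q$. The stabilizer of $\mu/2$ in the affine reflection group $Q\rtimes W$ is generated by reflections, whose linear parts lie in $W_c$. So $\sigma_\mu\sigma_\nu\in W_c$. This element preserves $\Phi_c^+$, so it is trivial. ∎

**Proposition 5.2.** *Suppose $\Phi_c$ is closed and $S\subset c$ is compatible. Every integer combination of the $m_\mu$ $(\mu\in S)$ and the $r(m_\eta)$ $(\eta\in c)$ of dimension zero lies in $\mathcal K(G)$.*

*Proof.* If $S$ is empty, use Lemma 4.1 and (K1). Otherwise we may assume its elements are $\Phi_c^+$-dominant. Let $n\in N_G(T)$ represent the common element $\sigma=\sigma_\mu$.

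*Case 1: $\sigma\in W_c$.* Lift $n$ to $\tilde n\in\tilde H$. Each $M_\mu$ with $\mu\in S$ is self-conjugate. By (5) for $\tilde H$, it is real or quaternionic according to the sign $(\mu/2)(\tilde n^2)$. By (5) for $G$, the ratio of the signs for $\mu$ and $\nu$ is $\varepsilon((\mu-\nu)/2)=1$.

So these $M_\mu$ have a common type. Each $M_\eta+\bar M_\eta$ is both real and quaternionic. The assertion follows from Proposition 3.2(b), Lemma 2.1 and (4).

*Case 2: $\sigma\notin W_c$.* Here $c\ne0$. Put $H^+=H\cup nH$. Conjugation by $n$ lifts to an automorphism $\theta$ of $\tilde H$, since $\sigma c=c$.

By (5), $n^2$ has a unique lift $\tau$ with $(\mu/2)(\tau)=1$ for a chosen $\mu\in S$. By compatibility and (5), the same equation then holds for every $\mu\in S$. Uniqueness gives $\theta(\tau)=\tau$, and $\theta^2$ is conjugation by $\tau$. We can therefore adjoin to $\tilde H$ an element $\tilde n$ acting by $\theta$, with $\tilde n^2=\tau$. This gives a double cover $\tilde H^+$ of $H^+$.

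Let $Y_\lambda$ be a genuine irreducible representation of $\tilde H$ with highest weight $\lambda$. By induction from $\tilde H$, the sum $Y_\lambda\oplus Y_{-\sigma\lambda}$ always extends to a semilinear representation of $\tilde H^+$.

If $\lambda=-\sigma\lambda$, there is an antiunitary operator $J$ on $Y_\lambda$ implementing $\theta$. It preserves the highest weight line, so $J^2=1$ on that line. By Schur's lemma, $J^2=\lambda(\tau)^{-1}\tau$. Thus $Y_\lambda$ itself extends semilinearly when $\lambda(\tau)=1$.

For $\mu\in S$, the character $M_\mu$ is invariant under $-\sigma$, and its constituents have highest weights in $\mu/2+Q$. Any such highest weight $\lambda$ fixed by $-\sigma$ satisfies
$$
\lambda(\tau)=(\lambda-\mu/2)(n^2)=\varepsilon(\lambda-\mu/2)=1 .
$$
So $M_\mu$ extends to a virtual semilinear representation. The same is true of $M_\eta+M_{-\sigma\eta}$ for every $\eta\in c$.

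Let $M$ be one of these, and let $y$ be the complex character of $\psi^2M$ on $T$. The underlying real virtual representation of $H^+$ has character $y+\bar y=y+\sigma y$ on $T$. By (3), its transfer to $G$ equals $\mathrm{Tr}_H^Gy$, which is $m_\mu$ or $r(m_\eta)$ respectively. Apply Proposition 3.2(c) and Lemma 2.1. ∎

Call a $W$-orbit $\Omega\subset X/2X$ *good* if every $x\in RO(G)$ of dimension zero with weights in $\Omega$ lies in $\mathcal K(G)$. Call a weight $\mu\in\Omega$ *minimal* if the $2$-adic valuation of $|W\mu|$ is least among the weights in $\Omega$. For weights in $c$, we may compare the numbers $|W_c\mu|$ instead.

**Corollary 5.3.** *Let $c\in\Omega$ with $\Phi_c$ closed. Suppose the $W$-orbits of minimal orthogonal weights in $\Omega$ have a compatible set of representatives in $c$. Then $\Omega$ is good.*

*Proof.* Choose a minimal $\eta\in c$. If $\mu\in c$ is orthogonal but not minimal, then $a|W\mu|=2b|W\eta|$ for some integers $a,b$ with $a$ odd. Proposition 5.2 with $S=\{\mu\}$ gives $am_\mu-b\,r(m_\eta)\in\mathcal K(G)$.

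So, modulo $\mathcal K(G)$, an odd multiple of $x$ involves only minimal orthogonal orbit sums and elements $r(m_{\eta'})$. Apply Proposition 5.2 and (K2). ∎

## 6. Proof of Theorem A

The implication (1)⇒(2) is trivial. For (2)⇒(3), conjugate the involution into $T$ and restrict to the subgroup it generates.

For (3)⇒(1), put $x=V-V'-(\dim V-\dim V')$. This vanishes on $T[2]$, so its part in each $\Omega$ is real of dimension zero. It therefore suffices to prove that **every $\Omega$ is good**.

When $\Phi_c$ is closed, Corollary 5.3 applies in each of the following situations.

- **(i)** $\Omega$ contains no orthogonal weight.
- **(ii)** $-1\in W$ and $\varepsilon$ is trivial on $X$. Here every $\sigma_\mu$ is $-1$.
- **(iii)** The minimal orthogonal orbits have representatives in one coset of $2Q$. Here we use Lemma 5.1.

The orbit $\Omega=0$ falls under (iii), because nonzero self-dual orbits have even size. So assume $c\ne0$. In types $A,D,E$, every $\Phi_c$ is closed. We use standard coordinates and write $\omega_a=(1^a,0^{n-a})$.

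### Type $A_{n-1}$

Let $G=SU(n)/C_d$. If $d$ is odd, then $BSU(n)\to BG$ is a mod $2$ cohomology isomorphism, and (K4) applies.

If $d$ is even, then $\varepsilon$ is evaluation at $-1\in C_d$, so it is trivial on $X$. Use coordinates with sum zero. A self-dual weight has all coordinates in $\mathbb Z$ or all in $\frac12+\mathbb Z$. An integral self-dual $\nu\in c$ satisfies $-\nu\in W_c\nu$, because opposite coordinates have equal parity. So $\sigma_\nu$ is the longest element of $W_c$. If all self-dual weights in $c$ are integral, they are therefore compatible.

Otherwise $c$ contains a half-integral self-dual weight. Every such weight is congruent modulo $2Q$ to a permutation of $((\frac12)^{n/2},(-\frac12)^{n/2})$. Thus $c$ contains such a permutation, and it is fixed by $W_c$. Integral self-dual weights in $c$ have $W_c$-orbits of even size, so they are not minimal. Now (iii) applies.

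### Type $D_n$, $n\ge4$

If $4\mid n$, use (ii). Otherwise half-integral weights are not orthogonal, so by (i) we may assume $\Omega\subset\mathbb Z^n$. For some $a$, every weight in $\Omega$ has $a$ or $n-a$ odd coordinates.

Suppose $0<a<n$. A weight $\mu$ with $a$ odd coordinates is conjugate into $\omega_a+2Q$: permute coordinates and, if necessary, change the signs of one odd and one even coordinate. Replacing even coordinates by $0$ and odd ones by their residues $\pm1$ modulo $4$ gives an equivariant map $W\mu\to W\omega_a$. Hence
$$
|W\omega_a|=2^a\binom na\quad\text{divides}\quad|W\mu|. \tag{6}
$$
So if two different numbers of odd coordinates occur in $\Omega$, the minimal weights have the smaller number. In all cases (iii) applies.

Suppose instead that $a\in\{0,n\}$. Then $\Phi_c=\Phi$, and every $\sigma_\mu$ is the longest element. Also $c/2$ lies in the weight lattice $P$ but not in $X$. Compatibility is automatic unless $X$ contains a self-dual weight with $\varepsilon=-1$. Since $X\ne P$, that happens only for a half-spin group with $n\equiv2\pmod4$.

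In that case $c/2=P\setminus X$ contains $e_1$, whose orbit has size $2n\equiv4\pmod8$. Half-integral weights have orbits of size divisible by $2^{n-1}\ge32$. Thus the minimal weights lie in $2e_1+2Q$, and (iii) applies.

### Type $E$

For $E_8$ and adjoint $E_7$, use (ii). For $E_6$, self-dual weights lie in $Q$, and $Q\cap2X=2Q$, so (iii) applies.

For simply connected $E_7$, by (i) we may assume $c\subset Q$. The $63$ nonzero classes of $Q/2X$ are represented by roots. Choose a root $\alpha\in c$. Then $\Phi_c=A_1\times D_6$ and $|W_c\alpha|=2$.

Let $\mu\in c$. If the $D_6$-component of $\mu/2$ is outside the root lattice of $D_6$, it is half-integral or has an odd number of odd coordinates. Its orbit then has size divisible by $4$, by the counts used in type $D$, and $\mu$ is not minimal. Otherwise the $A_1$-component of $\mu/2$ is an odd multiple of $\alpha/2$, since $c\ne0$. Then $\mu\in\alpha+2Q$, and (iii) applies.

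### Type $B_n$

For $SO(2n+1)$ use (K4), so let $G=\mathrm{Spin}(2n+1)$. If $c$ is half-integral, then $\Phi_c$ consists of long roots and is closed, of type $A_{n-1}$. Either (i) or (ii) applies.

Otherwise $\Omega$ consists of the integral weights with $a$ or $n-a$ odd coordinates, where $0<a\le n-a$. The proof of (6) also works in type $B$. By (K4) for $SO(2n+1)$, each $m_\mu$ is therefore congruent modulo $\mathcal K(G)$ to an integer multiple of $m_{\omega_a}$ or $m_{\omega_{n-a}}$. It remains to show, when $a<n-a$, that
$$
m_{\omega_{n-a}}-2^{n-2a}m_{\omega_a}\in\mathcal K(G). \tag{7}
$$

Let $H\subset G$ be the preimage of $S(O(2a)\times O(2n-2a+1))$. Its Weyl group has type $B_a\times B_{n-a}$. Map $H$ to $SO(2n-2a+1)$ by $(g,h)\mapsto\det(h)h$, and pull back the spin cover to obtain $\tilde H$. The identity component of $\tilde H$ is $\mathrm{Spin}(2a)\times\mathrm{Spin}(2n-2a+1)$ and has index two.

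The pulled-back spin representation $\Delta$ is genuine, and is real or quaternionic. Its weights are $(0^a,(\pm\frac12)^{n-a})$. Inducing a half-spin representation of $\mathrm{Spin}(2a)$ from the identity component gives a genuine representation $Y$ with weights $((\pm\frac12)^a,0^{n-a})$.

Apply Proposition 3.2(b) to $\Delta$ and $2^{n-2a-1}(Y\oplus\bar Y)$. The transfer to $G$ of the resulting element is (7).

### Type $C_n$

We first record a detection statement.

**Lemma 6.1.** *The mod $2$ cohomology of $B\big((Sp(1)\times Sp(k)\times Sp(l))/\{\pm1\}\big)$ is detected on an elementary abelian $2$-subgroup.*

*Proof.* Restrict successively to $Sp(1)^{1+k+l}/\{\pm1\}$ and to $SO(3)\times C_2^{k+l}$, where $SO(3)$ comes from the diagonal $Sp(1)$. The first fibre is a product of quaternionic flag manifolds. Its cohomology is generated by the globally defined classes $w_4(\mathbb H_1\otimes_{\mathbb H}\mathbb H_i)$. The second fibre is $(\mathbb{RP}^3)^{k+l}$, whose cohomology is generated by classes from $BC_2^{k+l}$. Both restrictions are injective by Leray–Hirsch. Finally, $SO(3)$ is detected on its diagonal subgroup. ∎

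For $Sp(n)$ use (K4), so let $G=Sp(n)/\{\pm1\}$. All weights in $\Omega$ have the same even number $a$ of odd coordinates. If $a=0$, then $\Phi_c=\Phi$ and (ii) applies.

If $a>0$, put $H=(Sp(a)\times Sp(n-a))/\{\pm1\}$. All representations of $H$, and of the subgroups $H_1$ below, are real. Let $x$ have dimension zero and weights in $\Omega$. Then $x=\mathrm{Tr}_H^Gy$, where $y$ is the part of $x$ on weights whose first $a$ coordinates are odd.

In torus coordinates $z_i$, the Laurent polynomial $y$ is odd in $z_1,\dots,z_a$, even in the other variables, and invariant under each inversion. Therefore
$$
y=f\cdot\psi^2M,\qquad f=\prod_{i\le a}(z_i+z_i^{-1}),
$$
for some $M\in R(Sp(a)\times Sp(n-a))$ of dimension zero. By linearity, it suffices to show that
$$
f\cdot(\psi^2M-\dim M)\in\mathcal K(H) \tag{8}
$$
whenever $M$ is the $W_H$-orbit sum of a weight $\eta$.

If $\sum\eta_i$ is even, then $M\in RO(H)$. Proposition 3.2(b) and (K3) give (8).

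If $\sum\eta_i$ is odd, some value $|\eta_i|$ occurs an odd number $s$ of times in its block. Split off a factor $Sp(1)$ at coordinate $i$, obtaining a subgroup $H_1\subset H$ of the form in Lemma 6.1. Let $M_1$ be the $W_{H_1}$-orbit sum of $\eta$.

The character $f\cdot(\psi^2M_1-\dim M_1)$ vanishes at every element of $H_1$ with square $1$. Indeed, a lift of such an element has square $1$ or $-1$. The second factor vanishes in the first case, and $f$ vanishes in the second. By Lemma 6.1 and (K4), this character lies in $\mathcal K(H_1)$. Its transfer to $H$ is $s$ times the element in (8), so (K2) proves (8).

### Types $F_4$ and $G_2$

Restrict to $\mathrm{Spin}(9)$ and $SO(4)$ respectively. Both homogeneous spaces have Euler characteristic $3$, so restriction is injective in mod $2$ cohomology. The result follows from type $B_4$ and from (K4).

This completes the proof of Theorem A. ∎

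## 7. Proof of Theorem C

Let $J(G)\subset R(G)$ be the ideal of characters vanishing at every $g$ with $g^2$ central. Equivalently, their coefficients sum to zero on each coset of $2Q$. Let $x\in J(G)\cap RO(G)$.

**Step 1.** Suppose $\Phi_c$ is closed for the class $c$ of every weight of $x$. Split $x$ according to the orbits of $\pm W$ on $X/2Q$. Lemma 5.1 and Proposition 5.2 put each piece in $\mathcal K(G)$. In particular, this proves the theorem for simply laced $G$.

**Step 2.** Consider a product $u\boxtimes v$ on $(L_1\times L_2)/Z$, where $Z$ is finite and central. Suppose $u,v$ are both real or both quaternionic, and $Z$ acts on both by the same sign character. We claim that, to prove $u\boxtimes v\in\mathcal K$, we may assume $(L_2,v)$ is one of
$$
(1,\mathbb R),\qquad(SO(2d),\mathbb R^{2d}),\qquad(Sp(1),\mathbb H).
$$

By linearity we may assume $v$ is an actual representation. If it is real of odd dimension, the sign character is trivial, and (K3) reduces us to the first case. Otherwise naturality reduces us to the standard representation of $SO(2d)$ or $Sp(d)$. The latter is the transfer of $\mathbb H$ from $Sp(1)\times Sp(d-1)$, so Lemma 2.1 proves the claim.

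**Step 3.** We induct on the number of simple factors that are not simply laced. Write $G=(L\times L')/Z$, where $L$ is simply connected, simple and not simply laced. Every character of $L$ is self-conjugate.

The quotient $R(L)/J(L)$ is free and graded by central characters. So $R(L)$ has a basis $\{u_i\}\cup\{b_j\}$ in which the $u_i$ form a basis of $J(L)$ and each element has a single central character. Expand
$$
x=\sum_i u_i\boxtimes v_i+\sum_j b_j\boxtimes v'_j .
$$
Then $v'_j\in J(L')$. By the description of real and quaternionic characters in §5, each $v_i$ or $v_j'$ has the type determined by the value of $\varepsilon$ on the weights of its partner. So Step 2 applies to every term.

For $b_j\boxtimes v'_j$, Step 2 replaces $L$ by a simply laced group, and induction applies.

For $u_i\boxtimes v_i$, suppose first that the centre of $L$ acts trivially on $u_i$. Then $u_i\in\mathcal K(L/Z(L))$ by Theorem A, and (K3) applies. Otherwise use Step 2 to replace $L'$. There are two cases.

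- If $L=Sp(n)$, we obtain a real character of $(Sp(n)\times Sp(1))/\{\pm1\}$ vanishing on $\{g:g^2=1\}$. Lemma 6.1 and (K4) apply.
- If $L=\mathrm{Spin}(2n+1)$, the weights of $u_i$ are half-integral. The corresponding systems $\Phi_c$ are closed, and Step 1 applies.

This proves the first assertion.

**The counterexample.** On $G=(Sp(2)\times SO(4))/\{\pm1\}$, put $x=\psi^2\mathbb H^2-\psi^2\mathbb R^4$. If $g^2=1$ in $G$, both terms have the same value $\pm4$ at $g$. We show that nevertheless $w(x)\ne1$.

Tensoring both standard representations with a copy of $\mathbb R^2$ gives a homomorphism
$$
\frac{Sp(1)\times O(2)}{\{\pm1\}}\times\frac{O(2)}{\{\pm1\}}\longrightarrow G .
$$
It pulls $x$ back to $(\psi^2\mathbb H-\psi^2\mathbb R^2)\boxtimes\psi^2\mathbb R^2$.

Let $\varrho\in O(2)$ be a quarter turn and $s$ a reflection. In the first factor, $(i,1)$ and $(j,s)$ generate $Q_8$, and $(i,\varrho)$ is an involution commuting with it. Let $u,v,t$ be the sign characters dual to these three generators. Then
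$$
\psi^2\mathbb H=v+ut+uvt-1,\qquad\psi^2\mathbb R^2=1+t+vt-v .
$$
The difference is $2(v-1)+t(u+uv-1-v)$.

In the second factor, $\varrho$ and $s$ generate $C_2^2$. There $\psi^2\mathbb R^2$ contains each of the four characters with coefficient $\pm1$. So on $Q_8\times C_2^3$ we have $x=\sum_\chi x_\chi\boxtimes\chi$, summed over all eight characters $\chi$, where each $x_\chi$ is $\pm2(v-1)$ or $\pm(u+uv-1-v)$.

Write $\mathsf u=w_1(u)$ and $\mathsf v=w_1(v)$. In $H^2(Q_8;\mathbb F_2)$ we have $\mathsf u^2+\mathsf u\mathsf v=\mathsf v^2\ne0$. So every $x_\chi$ has $w_1=0$ and $w_2=\mathsf v^2$.

For $y$ of dimension zero, $w(y\boxtimes\chi)=\sum_iw_i(y)(1+w_1(\chi))^{-i}$. Thus the component of $w(x)$ of degree two in $H^*(Q_8)$ is
$$
\mathsf v^2\otimes\sum_\chi(1+w_1(\chi))^{-2}.
$$
This is nonzero, because the eight rational functions have distinct poles. ∎

## 8. Formulas and finite groups

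### Proof of Theorem B

The part of $V$ with weights in $\Omega$ is a virtual real representation. By Fourier inversion on $T[2]$, its dimension is $d_\Omega e_\Omega(V)$. The minimality of $d_\Omega$ shows that $e_\Omega(V)$ is an integer. Since every $\Omega$ is good, (1) follows.

On $T[2]$, the class $u_\Omega$ restricts to a positive power of $\prod_{c\in\Omega}(1+w_1(c))$. Independence follows from unique factorization.

For $t\in T[2]$, let $\Phi_t=\{\alpha:\alpha(t)=1\}$, with Weyl group $W_t$ and half-sum of positive roots $\rho_t$. Taking the usual limit of Weyl's character formula at $t$ gives
$$
\chi_\lambda(t)=\frac{2^{|\Phi_t^+|-|\Phi^+|}}{|W_t|}\sum_{\sigma\in W}\operatorname{sgn}(\sigma)\,\big(\sigma(\lambda+\rho)-\rho\big)(t)\prod_{\alpha\in\Phi_t^+}\frac{\langle\sigma(\lambda+\rho),\alpha^\vee\rangle}{\langle\rho_t,\alpha^\vee\rangle}.
$$
Substituting in (1) expresses $e_\Omega(V_\lambda)$ as a rational polynomial on each coset of $2X$.

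If $2^j>k$, then $w_k(V_\lambda)$ depends only on these integers modulo $2^j$. After clearing denominators, we see that their residues depend only on $\lambda$ modulo $2^NX$, for $N$ large. ∎

### The formula for $E_8$

There are two nonzero orbits. One consists of the $120$ classes of roots. The other consists of the $135$ classes of vectors of norm $4$.

In the first orbit, every $|W_c\mu|$ is even, so $d_\Omega=240$. In the second, $\Phi_c=D_8$ and $\mu/2$ lies outside the root lattice of $D_8$. The counts in type $D$ give $16\mid|W_c\mu|$, so $d_\Omega=2160$.

Write $m_{240}$ and $m_{2160}$ for the orbit sums of the vectors of norm $2$ and $4$. Then
$$
\mathbf{248}=m_{240}+8,\qquad\mathbf{3875}=m_{2160}+7m_{240}+35 .
$$
So the total classes of these two representations also form a basis of the group of total classes. Their pairs $(k_A,k_B)$ are $(112,128)$ and $(1936,1920)$. Solving the two linear equations gives (2).

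### Proof of Theorem E

The group ${}^3D_4(q)$ contains $G_2(q)$ with odd index $q^6(q^8+q^4+1)$, so that case follows from the case $G_2(q)$. In the remaining cases, the diagram automorphism defining $\mathbf G$ is $1$ or $-\sigma_0$, where $\sigma_0$ is the longest element of $W$.

Frobenius therefore fixes every $W$-orbit in $T[2]$. By Lang's theorem, every class of involutions of $\mathbf G(\bar{\mathbb F}_q)$ meets $\Gamma=\mathbf G(\mathbb F_q)$. It then meets a fixed Sylow $2$-subgroup $S$ of $\Gamma$.

Let $G$ be the simply connected compact group with the same root system. Since $|S|$ is prime to $q$, the inclusion of $S$ lifts to the smooth Chevalley group scheme over the Witt vectors of $\bar{\mathbb F}_q$. Embed that ring in $\mathbb C$ and conjugate to obtain $S\subset G$. Use the same embedding to define Brauer characters. Each element of $\mathbb Z[X]^W$ then has the same values on $S$ as a Brauer character and as a character of $G$, because this holds for Weyl modules. In particular, $S$ meets every class of involutions of $G$.

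We use two standard facts.

- The simple modules $L(\lambda)$, for $q$-restricted $\lambda$, restrict to all the simple $\bar{\mathbb F}_q\Gamma$-modules, without repetition. A self-dual $L(\lambda)$ is orthogonal or symplectic according as $\varepsilon(\lambda)=1$ or $-1$ [St, §§12–13].
- In odd characteristic, the semisimplified reduction of an orthogonal representation is orthogonal [Se].

Let $V$ be a real representation of $\Gamma$, and let $a_\lambda$ be the multiplicity of $L(\lambda)$ in its reduction. Dual modules have equal multiplicities, and symplectic ones have even multiplicity. By §5,
$$
x_V=\sum_\lambda a_\lambda\operatorname{ch}L(\lambda)\in RO(G),\qquad x_V|_S=V|_S .
$$

If $V$ and $V'$ have equal characters on $\{g:g^2=1\}$, so do $x_V$ and $x_{V'}$. Theorem A gives $w(x_V)=w(x_{V'})$, and hence $w(V)|_S=w(V')|_S$. Restriction to $S$ is injective in mod $2$ cohomology, so $w(V)=w(V')$. ∎

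Outside type ${}^3D_4$, the proof also shows that formula (1) holds for $w(V)|_S$. The exponents are the same linear forms in the character values, for every odd $q$.
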